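\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Cl{\mathcal{C}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\Res{\mathcal{R}}
\def\kk{\mathbf{k}}
\def\jj{\mathbf{j}}
\def\hh{\mathbf{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Spreading speeds for reaction-diffusion equations\\ in superdiffusive incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the speed of fronts for $\partial_tu=\nu\Delta u+b(x)\cdot\nabla u+rf(u)$ in $\R^d$, $d\geq2$, when $b$ is a random divergence-free field with infinite effective diffusivity. The reaction $f$ is of monostable or ignition type, with laminar speed $c_f$, and no KPP condition is required. If the stream matrix is log-correlated, as for the curl of the Gaussian free field, the lower and upper spreading speeds are both equivalent to $c_f\,r^{1/2}(c_*|\log r|)^{1/4}$ as $r\to0$, where $c_*$ measures the strength of the flow. If it is self-similar with a small Hurst exponent $\gamma$, both speeds equal $c_f\sqrt{rD}$, with $D^2=\nu^2+c_*\gamma^{-1}(D/r)^\gamma$, up to a factor which tends to $1$ as $\gamma\to0$, uniformly in $r$ and $\nu$. The speeds thus obey an exact power law and stay positive as $\nu\to0$. These results follow from a deterministic criterion, which only asks for local correctors outside a sparse set, and from the renormalization theorems of Armstrong, Bou-Rabee and Kuusi.
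\end{abstract}

\noindent{\bf Key-words:} Spreading speeds, Reaction-advection-diffusion equations, Turbulent flame speed, Superdiffusion, Correctors, Gaussian free field.

\smallskip
\noindent{\bf AMS classification.} Primary: 35K57, 35B40, 35B27. Secondary: 35R60, 60K37, 76F25.

\section{Introduction}

This paper deals with the propagation of the solutions of the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
\partial_tu-\nabla\cdot\big((\nu I+\kk(x))\nabla u\big)=rf(u)&\hbox{in }(0,\infty)\times\R^d,\\
u(0,\cdot)=u_0&\hbox{in }\R^d.
\end{array}\right.
\end{equation}
Here $d\geq2$, $\nu>0$ is the molecular diffusivity, $r>0$ is the reaction rate, and the {\em stream matrix} $\kk$ is continuous and skew-symmetric. For smooth $\kk$ the operator is $\nu\Delta+b\cdot\nabla$, where $b=\nabla\cdot\kk$, that is $b_j=\sum_i\partial_i\kk_{ij}$, is an incompressible flow. The model cases for $f$ are $s(1-s)$ and the ignition reactions of combustion theory. The datum is continuous and compactly supported, with values in $[0,1]$.

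\bigskip

Without flow, an invading solution fills a ball of radius $(c_f\sqrt{r\nu}+o(1))t$, where $c_f$ is the least speed of the travelling fronts of $\partial_tu=\partial_{xx}u+f(u)$ (Aronson and Weinberger \cite{AW}). In 1940, Damk\"ohler \cite{Dam} proposed that small-scale turbulence simply replaces $\nu$ by an eddy diffusivity $D$, so that the speed becomes
\begin{equation}\label{damkohler}
w\simeq c_f\sqrt{rD}.
\end{equation}
A single speed is not always known to exist. As in \cite{BN}, we therefore work with the {\em lower} and {\em upper spreading speeds}
\begin{equation}\label{speeds}
\begin{array}{l}
w_*:=\sup\big\{w\geq0:\ \inf_{|x|\leq wt}u(t,x)\to1\hbox{ as }t\to+\infty\big\},\\[1mm]
w^*:=\inf\big\{w\geq0:\ \sup_{|x|\geq wt}u(t,x)\to0\hbox{ as }t\to+\infty\big\}.
\end{array}
\end{equation}

Consider first periodic flows. They have a finite effective diffusivity $D$, and \eqref{damkohler} describes the limit of slow reactions (see \cite{ElS} for the KPP case). In the plane, the speed is comparable to $\sqrt D$ uniformly over such flows. This was proved by Ryzhik and Zlato\v s \cite{RZ} for KPP reactions and by Zlato\v s \cite{Zl} for general ones. For stationary random flows, deterministic KPP speeds were constructed under various hypotheses by Lions and Souganidis \cite{LS} and by Nolen and Xin \cite{NX}. They are given by variational formulas, from which the dependence on $r$ and $\nu$ is hard to read.

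Consider next flows with infinitely many active scales. Front speeds in such flows were studied by formal renormalization in \cite{Yak}, and through bounds for models with separated scales in \cite{MS}. The basic steady examples have correlations decaying like $|x|^{2\gamma-2}$ with $\gamma\geq0$. A particle in them was predicted to be superdiffusive, with mean square displacement $t\sqrt{\log t}$ if $\gamma=0$ and $t^{2/(2-\gamma)}$ if $\gamma>0$ (see \cite{BG}). After the works \cite{TV,CHT,CMOW} on the curl of the Gaussian free field, Armstrong, Bou-Rabee and Kuusi proved quenched and sharp forms of this prediction for $\gamma=0$ \cite{ABK1} and for small $\gamma>0$ \cite{ABK2}.

In these flows $D=+\infty$ and \eqref{damkohler} says nothing. Superdiffusion alone does not decide what happens. The KPP speed is infinite in steady Gaussian shear flows \cite{Xin}, and the computations of \cite{MVV} indicate that the anomalous exponent does not determine the motion of the front. The natural guess is that \eqref{damkohler} survives if $D$ is the diffusivity measured at the reaction length $\ell=\sqrt{D/r}$. To our knowledge this had not been proved in any isotropic superdiffusive random flow, even for $f(s)=s(1-s)$ and up to constants. We prove it for the flows of \cite{ABK1,ABK2}.

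\bigskip

The obstacle is that the speeds are defined by letting $t\to+\infty$ at fixed $r$, whereas \cite{ABK1,ABK2} describe the operator in one box of size comparable to $\ell$. Two points have to be dealt with.
\begin{itemize}
\item The front meets infinitely many boxes where this description fails. We have no useful information on the flow inside them, and a tiny amount of $u$ carried ahead of the front may grow exponentially.
\item These boxes are correlated through all the scales larger than $\ell$. When $\gamma>0$, this correlation must be controlled uniformly in $\nu$.
\end{itemize}

\section{Statement of the results}

\subsection{Hypotheses}\label{sec-hyp}

We assume that $f\in C^1([0,1])$ and that, for some $\theta\in[0,1)$,
\begin{equation}\label{hypf}
f=0\hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\hbox{ on }(\theta,1).
\end{equation}
We extend $f$ by $0$ and call $K$ its Lipschitz constant. We use two classical properties of the speed $c_f>0$, for which we refer to \cite{AW}.
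\begin{itemize}
\item[(F1)] There is $U$ with $U''+c_fU'+f(U)=0$, $U'<0$, $U(-\infty)=1$ and $U(+\infty)=0$.
\item[(F2)] For each $\theta_1\in(\theta,1)$ there is $v_0\in C_c^\infty(\R^d)$, $0\leq v_0\leq\theta_1$, such that the solution of $\partial_tv=\Delta v+f(v)$ with datum $v_0$ satisfies $\inf_{|x|\leq ct}v(t,x)\to1$ for all $c<c_f$.
\end{itemize}

A {\em field} is a matrix function $a=\nu I+\kk$, with $\nu>0$ constant and $\kk$ continuous and skew-symmetric. We write $\A=\nabla\cdot(a\nabla\,\cdot)$. Adding a constant skew-symmetric matrix to $a$ does not change $\A$. Solutions, subsolutions and supersolutions are weak and continuous. Problem \eqref{cauchy} has a solution with values in $[0,1]$, obtained by exhaustion, and our statements apply to every such solution.

In \eqref{speeds}, the limit defining $w^*$ is required for all data. The limit defining $w_*$ is required for all $u_0\not\equiv0$ if $f'(0)>0$. If $f'(0)=0$, small data may be quenched. We then require it for all $u_0$ with $u_0\geq(1+\theta)/2$ on $B_{R_0}$, for some $R_0$ which may depend on the equation.

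The comparison principle holds in bounded cylinders. Since $\kk\xi\cdot\xi=0$, the estimates of Stampacchia \cite{St} and Nash \cite{Nash} hold with constants independent of $\kk$. We use them in the following form, for a bounded open set $\Omega$.
\begin{itemize}
\item[(E1)] If $w\in H_0^1(\Omega)$ and $\A w=\nabla\cdot F$, then $\|w\|_\infty\leq C(d,\Omega)\,\nu^{-1}\|F\|_\infty$.
\item[(E2)] If $0\leq v\leq1$, $\partial_tv\leq\A v$ in $(0,t)\times\Omega$ and $v=0$ on $[0,t]\times\partial\Omega$, then $v(t,\cdot)\leq C(d)(\nu t)^{-d/2}|\Omega|$.
\end{itemize}

\subsection{The main tool: local correctors outside a sparse set}

We call the points of $\Z^d$ {\em sites}. Two sites are adjacent if $|z-z'|_\infty=1$. The norm $\|\Phi\|_{C^2}$ is the sum of the sup norms of $\Phi$, $\nabla\Phi$ and $\nabla^2\Phi$.

\begin{defi}\label{def-good}
A site $z$ is {\bf $(L,\delta)$-good} for the field $a$ if there is a bounded linear map $\Phi\mapsto\Phi^\sharp$ from $C_c^2(B_L(z))$, with the $C^2$ norm, to $H^1(B_L(z))$, such that $\Phi^\sharp$ is continuous and
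$$\A\Phi^\sharp=\Delta\Phi\quad\hbox{and}\quad|\Phi^\sharp-\Phi|\leq\delta\|\Phi\|_{C^2}\qquad\hbox{in }B_L(z).$$
\end{defi}

A good site remains good if $L$ is decreased or $\delta$ is increased.

\begin{defi}\label{def-sparse}
A set $\B\subset\Z^d$ is {\bf $\e$-sparse} if there is $n_0$ such that $|\Gamma\cap\B|\leq\e|\Gamma|$ for every finite connected $\Gamma\subset\Z^d$ with $|\Gamma|\geq n_0$ and $|\Gamma|^4\geq{\rm dist}(0,\Gamma)$.
\end{defi}

\subsection{The spreading theorem}

Our first result is deterministic.

\begin{thm}\label{thm-main}
Let $f$ satisfy \eqref{hypf} and let $\eta\in(0,1)$. There are $L\geq1$ and $\delta,\e\in(0,1)$, depending only on $d$, $f$ and $\eta$, with the following property. If the sites which are not $(L,\delta)$-good for a field $a$ form an $\e$-sparse set, then the spreading speeds of
\begin{equation}\label{eq}
\partial_tu=\A u+f(u)
\end{equation}
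satisfy $(1-\eta)c_f\leq w_*\leq w^*\leq(1+\eta)c_f$.
\end{thm}

The constants depend neither on the ellipticity of $a$ nor on its size. Nothing is assumed near the exceptional sites.

To apply the theorem to \eqref{cauchy}, choose $D>0$ and set
\begin{equation}\label{scaling}
\ell=\sqrt{D/r},\qquad a(x)=D^{-1}\big(\nu I+\kk(\ell x)\big).
\end{equation}
Then $u(t/r,\ell x)$ solves \eqref{eq}, and the speeds of \eqref{cauchy} are $\sqrt{rD}$ times those of \eqref{eq}.

The proof uses several known ideas. Replacing $\Phi$ by $\Phi^\sharp$ is the perturbed test function method of Evans \cite{Evans}. Inexact correctors were used by Berestycki and Nadin \cite{BN} to bound $w_*$ and $w^*$ separately. Our lower bound is a block construction in the manner of \cite{DN}, with detours as in \cite{AP}, and Lemma \ref{lem-random} is a multiscale form of the estimates on greedy lattice animals \cite{CGGK}.

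\subsection{Comparison with the classical cases}

\subsubsection*{No flow}
If $\kk=0$, take $D=\nu$ and $\Phi^\sharp=\Phi$. All sites are good, and we find the speed $c_f\sqrt{r\nu}$ of \cite{AW}.

\subsubsection*{Periodic flows}
Let $\kk$ be periodic, with effective diffusivity $DI$. Define $\Phi^\sharp$ by the Dirichlet problem in $B_L(z)$. Periodic homogenization and the De Giorgi--Nash estimate show that all sites are $(L,\delta)$-good when $r$ is small. Hence $w_*$ and $w^*$ are equivalent to $c_f\sqrt{rD}$ as $r\to0$, which is \eqref{damkohler}.

\subsection{New results in superdiffusive flows}

We adopt the hypotheses of \cite{ABK1,ABK2}. Let $Q=(-1/2,1/2)^d$ and
$$\kk=\sum_{n\in\mathcal I}\big(\jj_n-\jj_n(0)\big),$$
where either $\gamma=0$ and $\mathcal I=\{0,1,\dots\}$, or $\gamma\in(0,1/4]$ and $\mathcal I=\Z$. We assume the following.
\begin{itemize}
\item[(J1)] The $\jj_n$ are independent, $\R^d$-stationary, skew-symmetric random fields, and $\jj_n$ has range of dependence $\sqrt d\,3^n$.
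\item[(J2)] Each $\jj_n$ is locally $C^{1,1}$ and, with sup norms taken over $3^nQ$,
$$\P\big(\|\jj_n\|+\sqrt d\,3^n\|\nabla\jj_n\|+d\,3^{2n}\|\nabla^2\jj_n\|>3^{\gamma n}t\big)\leq e^{-t^2}\quad\hbox{for }t\geq1.$$
\item[(J3)] The law of $(\jj_n)_n$ is invariant under $\jj_n\mapsto-\jj_n$, and under $\jj_n\mapsto O^t\jj_n(O\,\cdot)O$ for each signed permutation matrix $O$.
\end{itemize}
The series then converges locally uniformly, almost surely.

\subsubsection*{Critically correlated flows}

The flow is {\em critical} if $\gamma=0$ and there are $c_*,A_0>0$ such that, for all $0\leq n<m$ and all unit vectors $e$,
$$\Big|\,\E\Big|\nabla\Delta^{-1}\nabla\cdot\Big(\sum_{l=n+1}^m\jj_le\Big)(0)\Big|^2-c_*(m-n)\log3\,\Big|\leq A_0.$$

\begin{thm}\label{thm-crit}
Assume that the flow is critical, that $\nu\in(0,1]$ and that $f$ satisfies \eqref{hypf}. For each $\eta\in(0,1)$ there is a deterministic $r_0>0$ such that, for each $r\in(0,r_0)$, almost surely,
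$$1-\eta\leq\frac{w_*}{c_f\,r^{1/2}(c_*|\log r|)^{1/4}}\leq\frac{w^*}{c_f\,r^{1/2}(c_*|\log r|)^{1/4}}\leq1+\eta.$$
\end{thm}

To leading order, the invaded region is a Euclidean ball and its speed does not depend on $\nu$. The main example is the curl of the mollified planar Gaussian free field. It satisfies the hypotheses after a normalization, and $c_*=1/(4\pi)$ for the standard field \cite{ABK1}. With $f(s)=s(1-s)$, the speeds in this flow are equivalent to $2\sqrt r\,(|\log r|/4\pi)^{1/4}$.

\subsubsection*{Self-similar flows}

The flow is {\em self-similar} if $\gamma>0$, if $\jj_n$ has the law of $3^{\gamma n}\jj_0(3^{-n}\,\cdot)$, and if there is $c_*>0$ such that $\E|\nabla\Delta^{-1}\nabla\cdot(\jj_0e)(0)|^2=c_*\log3$ for all unit vectors $e$. Gaussian stream matrices with Hurst exponent $\gamma$ fit into this class \cite{ABK2}. Let $D=D(r,\nu)$ be the unique positive root of
\begin{equation}\label{defD}
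D^2=\nu^2+c_*\gamma^{-1}(D/r)^\gamma.
\end{equation}

\begin{thm}\label{thm-self}
Let $f$ satisfy \eqref{hypf}, and let $c_*>0$ and $\eta\in(0,1)$. There is $\gamma_0=\gamma_0(d,f,c_*,\eta)>0$ such that, for each self-similar flow with constant $c_*$ and exponent $\gamma\leq\gamma_0$, for all $\nu>0$ and all $r>0$, almost surely,
$$(1-\eta)\,c_f\sqrt{rD}\leq w_*\leq w^*\leq(1+\eta)\,c_f\sqrt{rD}.$$
\end{thm}

For such a $\gamma$, when $r\to0$ or $\nu\to0$ with the other parameter fixed, \eqref{defD} gives
$$\sqrt{rD}\sim(c_*/\gamma)^{\frac1{4-2\gamma}}\;r^{\frac{1-\gamma}{2-\gamma}}.$$
The exponent $\frac{1-\gamma}{2-\gamma}$ is thus exact, and the speeds stay bounded above and away from zero as the molecular diffusivity vanishes. The choice $\nu=r=1/A$ and a change of time show that the speeds of $\partial_tu=\nabla\cdot((I+A\kk)\nabla u)+f(u)$ lie between two constant multiples of $A^{1/(2-\gamma)}$ for $A\geq1$.

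We do not prove that $w_*=w^*$ for a fixed $r$. The restriction to small $\gamma$ comes from \cite{ABK2}. The results that we take from the preprints \cite{ABK1,ABK2} are stated below as Theorems \ref{thm-abk1} and \ref{thm-abk2}.

\section{Properties of good sites and sparse sets}

\subsection{Comparison with the homogeneous equation}

\begin{lem}\label{lem-transfer}
Let $z$ be $(L,\delta)$-good and let $O$ be a ball with $\overline O\subset B_L(z)$. Let $V$ be smooth on $[0,T]\times\R^d$, vanish for $x$ outside a compact subset of $B_L(z)$, and satisfy $\|V(t)\|_{C^2}+\|\partial_tV(t)\|_{C^2}\leq M$. Let $\sigma\geq0$ and let $u$ be a subsolution of \eqref{eq} in $(0,T)\times O$. Assume that $\partial_tV-\Delta V-f(V)\geq-\sigma$ in this cylinder and that $u\leq V+\sigma$ on its parabolic boundary. Then
$$u\leq V+(K+2)e^{(K+1)T}(\sigma+M\delta)\quad\hbox{in }[0,T]\times O.$$
The symmetric statement holds for supersolutions.
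\end{lem}

\begin{proof}
Set $V^\sharp(t)=(V(t))^\sharp$. By linearity and boundedness, $\partial_tV^\sharp=(\partial_tV)^\sharp$. Hence $|V^\sharp-V|$ and $|\partial_tV^\sharp-\partial_tV|$ are at most $M\delta$. Since $\A V^\sharp=\Delta V$,
$$\partial_tV^\sharp-\A V^\sharp-f(V^\sharp)\geq-\sigma',\qquad\sigma':=\sigma+(1+K)M\delta.$$
So $V^\sharp+\sigma'e^{(K+1)t}$ is a supersolution of \eqref{eq}. It lies above $u$ on the parabolic boundary, and the comparison principle concludes.
\end{proof}

\subsection{Stability under a small drift}\label{sec-stab}

Fix $\chi\in C_c^\infty(B_{2L})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_L$. Let $\Omega\supset B_{3L}$ be a ball or a cube. Let $X$ be either $C(\overline\Omega)$ with the sup norm, or $C^{0,1/2}(\overline\Omega)$ with the norm $\|\cdot\|_\infty+[\,\cdot\,]_{1/2}$. In both cases $\|vw\|_X\leq\|v\|_X\|w\|_X$. We denote by $\Res_aF$ the solution $w\in H_0^1(\Omega)$ of $\A w=\nabla\cdot F$.

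Given $\delta\leq1$, $M>0$ and $M'\geq1$, let $\G$ be the class of fields $a$ such that, for all $\Phi\in C_c^2(B_L)$ and $F\in X^d$,
\begin{align}
\|\Res_a\nabla\Phi-\Phi\|_\infty&\leq\tfrac\delta2\|\Phi\|_{C^2},\label{Ga}\\
\|\chi\Res_a\nabla\Phi\|_X&\leq M'\|\Phi\|_{C^2},\label{Gb}\\
\|\Res_aF\|_\infty+\|\chi\Res_aF\|_X&\leq M\|F\|_X.\label{Gc}
\end{align}
Membership in $\G$ depends only on the restriction of $a$ to $\overline\Omega$, and is unaffected by constant skew-symmetric matrices. It is a measurable condition. Indeed, $\Res_aF$ is continuous in $H^1$ for the uniform convergence of fields, and the norms above are lower semicontinuous.

\begin{lem}\label{lem-stab}
Let $a\in\G$. Let $\hh$ be $C^1$ and skew-symmetric, and assume that $b=\nabla\cdot\hh$ satisfies $\|b\|_X\leq\delta/(4MM')$. Then the origin is $(L,\delta)$-good for $a+\hh$.
\end{lem}

\begin{proof}
The operator $\mathcal SF=\chi b\,\Res_aF$ has norm at most $1/4$ on $X^d$. For $\Phi\in C_c^2(B_L)$, set
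$$F=(I+\mathcal S)^{-1}\mathcal S\nabla\Phi,\qquad\Phi^\sharp=\Res_a(\nabla\Phi-F).$$
Then $F=\chi b\,\Phi^\sharp$, so that $\A\Phi^\sharp+\nabla\cdot(b\Phi^\sharp)=\Delta\Phi$ in $B_L$. Since $\nabla\cdot b=0$, we have $\nabla\cdot(b\Phi^\sharp)=b\cdot\nabla\Phi^\sharp=\nabla\cdot(\hh\nabla\Phi^\sharp)$, which gives the required equation. By \eqref{Gb}, $\|F\|_X\leq2M'\|b\|_X\|\Phi\|_{C^2}$. By \eqref{Ga} and \eqref{Gc},
$$\|\Phi^\sharp-\Phi\|_\infty\leq\big(\tfrac\delta2+2MM'\|b\|_X\big)\|\Phi\|_{C^2}\leq\delta\|\Phi\|_{C^2}.\qedhere$$
\end{proof}

\subsection{Geometry of sparse sets}

The {\em cell} of a site is the closed unit cube centred at it. Given $\B\subset\Z^d$, a cell is {\em bad} if its site is in $\B$ and {\em good} otherwise. A {\em cluster} is a connected component $\Cl$ of the union of the bad cells, and $n(\Cl)$ is its number of cells. Every point lies in a good cell or in the interior of a cluster.

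\begin{lem}\label{lem-geom}
There is $C_1=C_1(d)\geq1$ such that the following holds if $\B$ is $\e$-sparse and $C_1\e<1$.
\begin{enumerate}
\item[(i)] The clusters are bounded. There is a $1$-Lipschitz function $\rho$, constant on each cluster, with $0\leq\rho(x)\leq|x|$ for all $x$ and $\rho(x)\geq(1-C_1\e)|x|$ for large $|x|$.
\item[(ii)] There is a locally finite family of disjoint compact sets, called holes, such that those meeting $B_R$ have diameter $O(R^{1/4})$ as $R\to+\infty$. The complement $\W$ of the union of their interiors is nonempty, contains their boundaries, and is covered by good cells.
\item[(iii)] Let $y\in\W$ and $S\geq\sqrt d$. There is $C$ such that each $x\in\W$ can be reached from $y$ in at most $(S^{-1}+C_1\e)|x|+C$ steps of length at most $S$ between points of $\W$.
\end{enumerate}
\end{lem}

\begin{proof}
Definition \ref{def-sparse}, applied to connected subsets of $\B$, shows that clusters are finite and that
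\begin{equation}\label{size}
{\rm diam}\,\Cl\leq\sqrt d\,n(\Cl)\leq\sqrt d\,\big(n_0+({\rm dist}(0,\Cl)+\sqrt d)^{1/4}\big).
\end{equation}

We begin with a count. Fix a point $y$. Take $j$ distinct clusters, with $\Sigma$ cells in total, and at most $j+1$ segments, with total length $l$. Assume that their union is connected and contains $y$ and $x$. Let $\Gamma$ be the set of sites whose cells meet one of the segments or belong to one of the clusters. Then $\Gamma$ is connected and, since $j\leq\Sigma$,
$$|x-y|/\sqrt d\leq|\Gamma|\leq C(d)(l+1+\Sigma).$$
If $|x|$ is large, Definition \ref{def-sparse} gives $\Sigma\leq\e|\Gamma|$. Taking $C_1\geq2C(d)$, we obtain
\begin{equation}\label{count}
\Sigma\leq2C(d)\,\e\,(l+1).
\end{equation}

(i) Let $\rho(x)$ be the infimum of $l=\sum_{i=0}^j|y_i-x_i|$ over the chains with $x_0=0$ and $y_j=x$ in which $y_{i-1}$ and $x_i$ lie in a common cluster for $1\leq i\leq j$. This function is $1$-Lipschitz, constant on clusters, and at most $|x|$. After erasing loops, the clusters of a chain are distinct. As $|x|\leq l+\sqrt d\,\Sigma$, the lower bound follows from \eqref{count} if $C_1$ is large.

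(ii) Let $\widehat\Cl$ be the complement of the unbounded component of $\R^d\setminus\Cl$. It has the same diameter as $\Cl$, and any two such sets are disjoint or nested. Moreover $\partial\widehat\Cl\subset\partial\Cl$, and $\partial\widehat\Cl$ is connected because $d\geq2$. The latter is the Phragm\'en--Brouwer property of the sphere. If $\widehat\Cl$ meets $B_R$, then ${\rm dist}(0,\Cl)\leq R+{\rm diam}\,\Cl$, and \eqref{size} gives ${\rm diam}\,\Cl=O(R^{1/4})$. So the sets $\widehat\Cl$ form a locally finite family, and each lies in a maximal one. We take the maximal ones as holes. A point of $\W$ is not interior to any cluster, hence it lies in a good cell. The other assertions are clear.

(iii) Follow the segment from $y$ to $x$. On reaching a hole $\widehat\Cl$, go to the last point of the segment in $\widehat\Cl$ and continue from there. Both points belong to $\partial\widehat\Cl$. This set is connected and meets at most $3^dn(\Cl)$ cells. So the two points are joined within it by at most $3^dn(\Cl)$ steps of length at most $\sqrt d$. The rest of the segment lies in $\W$. If $j$ holes are used and their clusters have $\Sigma$ cells, the number of steps is at most $|x-y|/S+j+1+3^d\Sigma$. For large $|x|$ we conclude by \eqref{count} with $l=|x-y|$. For bounded $x$, the number $\Sigma$ is bounded.
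\end{proof}

\subsection{Random sparse sets}

\begin{lem}\label{lem-random}
Let $\e\in(0,1)$ and let $N\geq1$ be an integer. There is $p_*\in(0,1)$ with the following property. Let $\B_h$, $h\geq0$, be random subsets of $\Z^d$. Assume that $\P(z\in\B_h)\leq p_*e^{-3^h}$ for all $z$ and $h$. Assume also that, for each $h$, the events $\{z\in\B_h\}$ are independent when $z$ runs over one class modulo $N3^h$. Then $\B=\bigcup_h\B_h$ is almost surely $\e$-sparse.
\end{lem}

\begin{proof}
Set $q_h=N3^h$ and $l_h=\lceil2^{h+2}q_h^d/\e\rceil$. Fix a site $x$ and a large integer $n$. We consider the connected sets $\Gamma\ni x$ with $|\Gamma|=n$.

Suppose first that $l_h\leq\sqrt n$, and let $k=\lceil n/l_h\rceil$. Partition $\Z^d$ into blocks of side $l_h$. A walk of length $2n$ around a spanning tree covers $\Gamma$. Hence $\Gamma$ lies in a connected union $W$ of at most $Ck$ blocks which contains $x$, with $C=C(d)$. There are at most $C^k$ such unions, after enlarging $C$. If $|W\cap\B_h|>q_h^dk$, then one class modulo $q_h$ contains $k$ points of $W\cap\B_h$. The probability that this happens for some $W$ is at most
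$$C^k\,q_h^d\binom{Ck\,l_h^d}{k}\big(p_*e^{-3^h}\big)^k\leq\big(eC^2q_h^d\,l_h^d\,p_*e^{-3^h}\big)^k.$$
Since $q_h$ and $l_h$ grow geometrically, we can choose $p_*$ so that this is at most $e^{-k}\leq e^{-\sqrt n}$ for every $h$. Outside this event, all the sets $\Gamma$ satisfy
$$|\Gamma\cap\B_h|\leq q_h^dk\leq2^{-h-1}\e n.$$
This case concerns $O(\log n)$ values of $h$.

If $l_h>\sqrt n$, then $3^h\geq c\,n^{1/(2d+2)}$, with $c=c(d,N,\e)>0$. The probability that one of these sets $\B_h$ meets $x+[-n,n]^d$ is $O\big(n^d\exp(-c\,n^{1/(2d+2)})\big)$.

So the probability that $|\Gamma\cap\B|>\e n$ for some $\Gamma$ decays faster than any power of $n$, uniformly in $x$. We sum over $|x|\leq n^4$ and over $n$, and apply the Borel--Cantelli lemma.
\end{proof}

\section{Proof of the spreading property}

\subsection{The upper bound}

We first build a profile with an exponential tail, by the phase plane method of \cite{HR}.

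\begin{lem}\label{lem-profile}
Let $c_1>c_f$. There are $\Lambda>f'(0)/c_1$, constants $C_0$ and $z_0$, and a smooth decreasing function $\phi$ on $\R$ such that
$$\phi''+c_1\phi'+f(\phi)\leq0,\qquad\min\{1,e^{-\Lambda z}\}\leq\phi(z)\leq C_0e^{-\Lambda z},$$
$|\phi^{(j)}|\leq C_0\phi$ for $j\leq3$, and $\phi''\geq0$ on $[z_0,\infty)$.
\end{lem}

\begin{proof}
Define $p_0>0$ on $(0,1)$ by $U'=-p_0(U)$, with $U$ as in (F1). Then $p_0'+f/p_0=c_f$, and $p_0$ tends to $0$ at both ends. Thus $\Lambda_0:=\limsup_{s\to0}p_0(s)/s\leq c_f$. For $\Lambda>\Lambda_0$ we have $p_0'\leq c_f-f'(0)/\Lambda+o(1)$ as $s\to0$, whence $\Lambda_0\leq c_f-f'(0)/\Lambda$.

Fix $c'\in(c_f,c_1)$ and $\Lambda\in(\Lambda_0,\Lambda_0+c'-c_f)$. Then $\Lambda+f'(0)/\Lambda<c'$. Choose a small $s_1$ such that $p_0(s_1)<\Lambda s_1$ and $\Lambda+f(s)/(\Lambda s)\leq c'$ on $(0,s_1]$. Let $p(s)=\Lambda s$ for $s\leq s_1$, let $p=p_0+\Lambda s_1-p_0(s_1)$ on $[s_1,1]$, and let $p$ be constant on $[1,\infty)$. This function is continuous, and on $(0,\infty)$ it is positive and satisfies $p'+f/p\leq c'$ in the sense of distributions.

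Mollify $p$ with an even kernel of small support. The new function $p$ is smooth, equals $\Lambda s$ near $0$, is constant for $s\geq2$, and satisfies $p>0$ and $p'+f/p\leq c_1$ on $(0,\infty)$. Let $\phi$ be a positive solution of $\phi'=-p(\phi)$. Then $\phi''=pp'(\phi)$, which gives the differential inequality. Moreover $\phi$ is a multiple of $e^{-\Lambda z}$ near $+\infty$ and is affine near $-\infty$. The other properties hold after a translation.
\end{proof}

The next result says that the solution may cross the clusters instantly, but gains nothing more from them.

\begin{prop}\label{prop-upper}
Let $c>c_f$. There are $\lambda,s_0,L,\delta>0$, depending only on $d$, $f$ and $c$, with the following property. Let $\B$ contain all the sites which are not $(L,\delta)$-good, and assume that its clusters are bounded. Let $\rho$ be $1$-Lipschitz and constant on each cluster. Let $0\leq u\leq1$ be a subsolution of \eqref{eq} in $(0,\infty)\times\R^d$ with $u(0,\cdot)=0$ on $\{\rho>0\}$. Then
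$$u(t,x)\leq e^{-\lambda(\rho(x)-ct-s_0)}\quad\hbox{for all }t\geq0,\ x\in\R^d.$$
\end{prop}

\begin{proof}
{\bf 1. The constants.} Take $c_f<c_1<c_2<c$, and let $\Lambda$, $\phi$, $C_0$, $z_0$ be given by Lemma \ref{lem-profile}. Fix $\lambda\in(\Lambda c_2/c,\Lambda)$. As $f'(0)<\lambda c$, there is $\beta\in(0,e^{-\lambda}]$ such that
\begin{equation}\label{beta}
f(s)\leq\lambda cs\quad\hbox{for }0\leq s\leq\beta e^\lambda.
\end{equation}
For $R_1$ large, there is a smooth function $\psi$ with $|y|\leq\psi(y)\leq\max\{|y|,R_1\}$, $|\nabla\psi|\leq1$ and $\Delta\psi\leq c_2-c_1$. It is obtained by dilating a convex regularization of $|y|$. Choose $N>0$ such that
$$C_0e^{\Lambda R_1-N}\leq\beta/2,\qquad(N-\lambda)/\Lambda\geq z_0+R_1,$$
and set
$$R=\frac N{\Lambda-\lambda},\qquad T=\frac N{\lambda c-\Lambda c_2},\qquad L=R+1+\sqrt d,\qquad s_0=R+2.$$

We may replace $\rho$ by $\min\{\rho,n\}$ and let $n\to+\infty$ at the end. So we assume that $\rho$ is bounded above. Consider the statement
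$$(H_s)\qquad u(t,x)\leq\min\{1,e^{-\lambda(\rho(x)-ct-s)}\}\quad\hbox{for all }t\geq0,\ x\in\R^d.$$
It holds for $s\geq\sup\rho$. It is therefore enough to show that $(H_s)$ implies $(H_{s-1})$ when $s\geq s_0$. Assume $(H_s)$. Since $\beta\leq e^{-\lambda}$, we only need to prove that
\begin{equation}\label{gain}
u(t_*,x_*)\leq\beta e^{-\lambda\zeta}\quad\hbox{whenever}\quad\zeta:=\rho(x_*)-ct_*-s\geq-1.
\end{equation}
Such a point satisfies $\rho(x_*)>R$, so that $u(0,\cdot)=0$ on $\overline{B_R(x_*)}$.

\smallskip
{\bf 2. Points of good cells.} Assume that $x_*$ lies in a good cell. For $-T\leq t\leq0$, set
$$V(t,y)=\phi\big(\xi-\psi(y)-c_2t\big),\qquad\xi=(\lambda\zeta+N)/\Lambda.$$
We have
$$\partial_tV-\Delta V-f(V)=-(c_2-\Delta\psi)\phi'-|\nabla\psi|^2\phi''-f(\phi)\geq(1-|\nabla\psi|^2)\phi''\geq0.$$
Indeed, $|\nabla\psi|=1$ if $|y|\geq R_1$, and the argument of $\phi$ is at least $\xi-R_1\geq z_0$ otherwise.

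If $t=-T$ or $|y|=R$, then $N\leq(\Lambda-\lambda)|y|+(\lambda c-\Lambda c_2)|t|$. This means that
$$\Lambda(\xi-|y|-c_2t)\leq\lambda(\zeta-|y|-ct).$$
By $(H_s)$, the Lipschitz bound on $\rho$ and the lower bound on $\phi$, we get $u(t_*+t,x_*+y)\leq V(t,y)$ at these points. If $t_*<T$, we start the cylinder at $t=-t_*$, where $u$ vanishes. In both cases $u\leq V$ on the parabolic boundary.

On $[-T,0]\times B_{R+1}$, the function $V$ and its derivatives up to order three are bounded by $Ce^{-\lambda\zeta}$. Here and below $C$ depends only on $d$, $f$ and $c$. We cut $V$ off between $B_R$ and $B_{R+1}$ and apply Lemma \ref{lem-transfer} with $\sigma=0$:
$$u(t_*,x_*)\leq V(0,0)+C\delta e^{-\lambda\zeta}\leq\big(C_0e^{\Lambda R_1-N}+C\delta\big)e^{-\lambda\zeta}.$$
We fix $\delta$ so that $C\delta\leq\beta/2$. This proves \eqref{gain} in good cells.

\smallskip
{\bf 3. Points of clusters.} Assume that $x_*$ is interior to a cluster $\Cl$. Set
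$$Y(t)=\beta e^{-\lambda(\rho(x_*)-ct-s)},\qquad0\leq t\leq t_*.$$
Then $Y\leq\beta e^\lambda$, so $Y'=\lambda cY\geq f(Y)$ by \eqref{beta}. The points of $\partial\Cl$ lie in good cells, and $\rho=\rho(x_*)$ on $\Cl$. Step 2 therefore gives $u\leq Y$ on $[0,t_*]\times\partial\Cl$. Moreover $u(0,\cdot)=0$ on $\Cl$. The comparison principle yields $u(t_*,x_*)\leq Y(t_*)$, which is \eqref{gain}.
\end{proof}

\subsection{Invasion near a good site}

\begin{lem}\label{lem-lower}
Let $\theta<\theta_1<\theta_2<1$ and $0<c<c_f$. For each large enough $R$, there are $T\geq\sqrt d/c$ and $L,\delta>0$, independent of the field, with the following property. Let $x$ lie in the cell of an $(L,\delta)$-good site, and let $u\geq0$ be a supersolution of \eqref{eq} with $u(t_0,\cdot)\geq\theta_1$ on $B_R(x)$. Then $u(t,\cdot)\geq\theta_2$ on $B_{R+cT}(x)$ for all $t\geq t_0+T$.
\end{lem}

\begin{proof}
Let $v$ be given by (F2), and let $B_R$ contain the support of $v_0$. Choose $T\geq\sqrt d/c$ such that $v\geq(1+\theta_2)/2$ on $[T,2T]\times B_{R+cT}$. Given $\sigma>0$, choose $R'>R+cT$ such that $v\leq\sigma$ on $[0,2T]\times\partial B_{R'}$. The function $v$ is of class $C^{1,2}$ up to $t=0$. Hence there is a smooth $V$, with compact support in $B_{R'+1}$ in the space variable, such that
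$$|V-v|\leq\sigma,\qquad|\partial_tV-\Delta V-f(V)|\leq\sigma\qquad\hbox{on }[0,2T]\times\overline{B_{R'}}.$$
We have $u(t_0+\cdot,x+\cdot)\geq V-2\sigma$ on the parabolic boundary of this cylinder. With $L=R'+1+\sqrt d$, Lemma \ref{lem-transfer} gives
$$u(t_0+\cdot,x+\cdot)\geq v-C(K,T)(\sigma+M\delta)$$
in the cylinder, where $M$ depends only on $V$. Choose first $\sigma$ and then $\delta$ so that the error is at most $(1-\theta_2)/2$. This proves the claim for $t\in[t_0+T,t_0+2T]$. Since $\theta_2\geq\theta_1$, we can restart from any of these times, and the claim follows for all $t\geq t_0+T$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\bf 1. The constants.} Set $c_\pm=(1\pm\eta/2)c_f$. If $f'(0)=0$, let $\theta_1=(1+\theta)/2$. If $f'(0)>0$, then $\theta=0$. In this case, choose $\mu_0\in(0,1)$ with $f(s)\geq\frac12f'(0)s$ on $[0,\mu_0]$, and let $\theta_1=\mu_0/4$ and $g(s)=\frac12f'(0)s(1-s)$. In both cases, let $\widetilde g(s)=2Ks(1-s)$. The functions $g$ and $\widetilde g$ are extended by $0$ outside $[0,1]$.

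We shall use the following four statements:
\begin{itemize}
\item Proposition \ref{prop-upper} for $f$ and the speed $c_+$;
\item Proposition \ref{prop-upper} for $\widetilde g$ and some speed $\widetilde c>c_{\widetilde g}$;
\item Lemma \ref{lem-lower} for $f$, $\theta_1$, some $\theta_2$ and the speed $c_-$, which gives $R$ and $T$;
\item if $f'(0)>0$, Lemma \ref{lem-lower} for $g$, the levels $1/4$ and $1/2$ and some speed, with the same $R$.
\end{itemize}
Take $L\geq1$ and $\delta<1$ suitable for all of them. Then choose $\e$ so small that, with $c_3:=(1/c_-+C_1T\e)^{-1}$,
$$(1-C_1\e)(1+\eta)c_f>c_+,\qquad(1-C_1\e)c_3>(1-\eta)c_f.$$
Let $\B$ be the set of sites which are not $(L,\delta)$-good, and let $\rho$ and $\W$ be given by Lemma \ref{lem-geom}.

\smallskip
{\bf 2. The upper speed.} Apply Proposition \ref{prop-upper} with $\rho-\max_{{\rm supp}\,u_0}\rho$. As $\rho(x)\geq(1-C_1\e)|x|$ for large $|x|$, we obtain $u(t,x)\to0$ uniformly for $|x|\geq(1+\eta)c_ft$. Thus $w^*\leq(1+\eta)c_f$.

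\smallskip
{\bf 3. Invasion of $\W$.} Fix $y\in\W$. We claim that $u(t_0,\cdot)\geq\theta_1$ on $B_R(y)$ for some $t_0$. If $f'(0)=0$, take $R_0=|y|+R$ and $t_0=0$. If $f'(0)>0$, then $f(\mu s)/\mu\geq g(s)$ for $\mu\leq\mu_0$ and $s\geq0$. So $u/\mu$ is a supersolution for the reaction $g$. By Lemma \ref{lem-lower}, a bound $u\geq\mu/4$ on $B_R(y)$ improves to $u\geq\mu/2$ after a finite time. By the Harnack inequality $u(1,\cdot)>0$, so we can start from $\mu=2^{-j}\mu_0$ with $j$ large. The claim follows after $j$ iterations.

We now apply Lemma \ref{lem-lower} along the steps of Lemma \ref{lem-geom}(iii), with $S=c_-T$. Each step takes time $T$. Hence there is $t_1$ such that
\begin{equation}\label{onW}
u(t,x)\geq\theta_1\quad\hbox{for all }x\in\W\hbox{ and }t\geq t_1+|x|/c_3.
\end{equation}

\smallskip
{\bf 4. Invasion of the holes.} Choose $c_4<c_3$ with $(1-C_1\e)c_4>(1-\eta)c_f$, and $\kappa>0$ with $c_4<(1-\kappa)c_3$. Let $t$ be large and let $H$ be a hole meeting $B_{c_4t}$. Its diameter is $O(t^{1/4})$, so \eqref{onW} gives $u\geq\theta_1$ on $[(1-\kappa)t,t]\times\partial H$. Since $f\geq0$, the function $(\theta_1-u)_+$ is a subsolution of $\partial_tv=\A v$. By (E2), it is $O(t^{-d/2}t^{d/4})$ in $H$ at time $t$, uniformly in $H$. Fix $\theta_0\in(\theta,\theta_1)$. We have shown that
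\begin{equation}\label{onball}
u(t,\cdot)\geq\theta_0\quad\hbox{on }B_{c_4t}\quad\hbox{for all large }t.
\end{equation}

\smallskip
{\bf 5. Convergence to $1$.} Let $Y'=f(Y)$ with $Y(0)=\theta_0$, so that $Y(+\infty)=1$. Fix $\tau>0$. For large $t$, set
$$v(s,x)=\tfrac12\big(Y(s)-u(t-\tau+s,x)\big)_+,\qquad\widetilde\rho=(1-C_1\e)c_4(t-\tau)-\rho.$$
Then $0\leq v\leq1/2$ and $\partial_sv-\A v\leq Kv\leq\widetilde g(v)$. The set $\{\widetilde\rho>0\}$ lies in $B_{c_4(t-\tau)}$, where $v(0,\cdot)=0$ by \eqref{onball}. We apply Proposition \ref{prop-upper} to $\widetilde g$ and $\widetilde\rho$, and use $\rho(x)\leq|x|$:
$$v(\tau,x)\leq\exp\Big(-\widetilde\lambda\big((1-C_1\e)c_4(t-\tau)-|x|-\widetilde c\tau-\widetilde s_0\big)\Big).$$
The right-hand side tends to $0$ uniformly for $|x|\leq(1-\eta)c_ft$. Therefore
$$\liminf_{t\to+\infty}\ \inf_{|x|\leq(1-\eta)c_ft}u(t,x)\geq Y(\tau).$$
Letting $\tau\to+\infty$ gives $w_*\geq(1-\eta)c_f$. The inequality $w_*\leq w^*$ is immediate.
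\end{proof}

\section{Application: critically correlated flows}

We first reduce sparsity to an estimate in one box. This step is common to both classes of flows. Let $a$ be the field \eqref{scaling}, and let $m$ be the integer such that
\begin{equation}\label{defm}
12L\ell\leq3^m<36L\ell.
\end{equation}
In the critical case we assume that $m\geq0$. The domain $\Omega$ of Section \ref{sec-stab} will be $B_{3L}$ or $(3^m/\ell)Q$. In both cases $\ell\Omega\subset3^mQ$.

\begin{prop}\label{prop-local}
Let $L,C_2\geq1$ and $\delta,\e\in(0,1)$. There is $p_1>0$, depending only on these numbers and on $d$, with the following property. Assume (J1) and (J2), and let the constants defining $\G$ satisfy
\begin{equation}\label{condM}
M\,3^{\gamma m}/D\leq C_2,\qquad1\leq M'\leq C_2.
\end{equation}
If $\P(a\notin\G)\leq p_1$, then the sites which are not $(L,\delta)$-good almost surely form an $\e$-sparse set.
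\end{prop}

\begin{proof}
Fix an integer $N\geq36L(1+\sqrt d)$, and let $p_*$ be given by Lemma \ref{lem-random}. For $h\geq1$, the scale $3^{m+h}$ contributes to $\A$ the drift
$$b_h(x)=D^{-1}\ell\,(\nabla\cdot\jj_{m+h})(\ell x).$$
We use (J2) with $t=3^{5h/8}$, together with \eqref{defm} and $\gamma\leq1/4$. This gives $C_3=C_3(d,L)$ such that
\begin{equation}\label{drift}
\P\big(\|b_h\|_X>\kappa_h\big)\leq\exp(-3^{5h/4}),\qquad\kappa_h:=C_3D^{-1}3^{\gamma m}3^{-h/8}.
\end{equation}
Set $\kappa=\sum_{h>h_0}\kappa_h$. By \eqref{condM}, we can choose $h_0\geq1$, depending only on $d,L,C_2,\delta,\e$, such that
$$2\kappa\leq\frac\delta{4MM'},\qquad\sum_{h>h_0}\exp(-3^{5h/4})\leq\frac12,\qquad\exp(-3^{5h/4})\leq p_*e^{-3^h}\ \hbox{ for }h>h_0.$$
Let $p_1=\frac12p_*e^{-3^{h_0}}$.

Up to a constant skew-symmetric matrix, $a=a^-+a^+$, where
$$a^-(x)=D^{-1}\Big(\nu I+\sum_{n\leq m+h_0}\jj_n(\ell x)\Big),\qquad a^+(x)=D^{-1}\sum_{n>m+h_0}\big(\jj_n(\ell x)-\jj_n(0)\big).$$
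These two parts are independent, $a^-$ is stationary, and $a^+$ is almost surely $C^1$. By \eqref{drift}, $\|\nabla\cdot a^+\|_X\leq\kappa$ with probability at least $1/2$. By Fubini's theorem, there is a {\em deterministic} realization $\hh_0$ of $a^+$ such that
$$\|\nabla\cdot\hh_0\|_X\leq\kappa,\qquad\P(a^-+\hh_0\notin\G)\leq2\,\P(a\notin\G)\leq p_*e^{-3^{h_0}}.$$
We use this same $\hh_0$ at every site. Set $\B_h=\emptyset$ for $h<h_0$, and
$$\B_{h_0}=\{z:\ a^-(z+\cdot)+\hh_0\notin\G\},\qquad\B_h=\{z:\ \|b_h(z+\cdot)\|_X>\kappa_h\}\ \hbox{ for }h>h_0.$$
By stationarity, $\P(z\in\B_h)\leq p_*e^{-3^h}$ for all $z$ and $h$. The event $\{z\in\B_h\}$ depends only on the fields $\jj_n$, $n\leq m+h$, in the cube $\ell z+3^m\overline Q$. For distinct sites of one class modulo $N3^h$, these cubes are at distance at least $\ell N3^h-3^m>\sqrt d\,3^{m+h}$. So (J1) gives the independence required in Lemma \ref{lem-random}, and $\bigcup_h\B_h$ is almost surely $\e$-sparse.

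Let $z\notin\bigcup_h\B_h$. Up to a constant, $a(z+\cdot)$ is the sum of $a^-(z+\cdot)+\hh_0\in\G$ and of $a^+(z+\cdot)-\hh_0$. The divergence of the last term has norm at most $2\kappa$ in $X$. By Lemma \ref{lem-stab}, $z$ is $(L,\delta)$-good.
\end{proof}

The following statement is \cite[Theorem B]{ABK1}, with $\alpha=\beta=1/4$ and zero boundary values.

\begin{thm}[Armstrong, Bou-Rabee and Kuusi]\label{thm-abk1}
Let the flow be critical, let $\nu\in(0,1]$, and let $\Omega$ be a smooth bounded domain. There are a constant $C$ and an almost surely finite random variable $\mathcal Z$ such that the following holds for $\ell\geq\max\{2,\mathcal Z\}$. Set $\overline\sigma=(2c_*\log\ell)^{1/2}$. If $q\in L^\infty(\Omega)$ and $w,v\in H_0^1(\Omega)$ solve
$$\overline\sigma^{-1}\nabla\cdot\big((\nu I+\kk(\ell x))\nabla w\big)=q,\qquad\Delta v=q,$$
then $\|w-v\|_\infty\leq C(\log\ell)^{-1/4}\|q\|_\infty$.
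\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Let $L,\delta,\e$ be given by Theorem \ref{thm-main}. Take $D=(c_*|\log r|)^{1/2}$ in \eqref{scaling}, $\Omega=B_{3L}$ and $X=C(\overline\Omega)$. As $2\log\ell=|\log r|+\log D$, we have $\ell\to+\infty$ and $\overline\sigma/D\to1$ when $r\to0$.

For $\Phi\in C_c^2(B_L)$, Theorem \ref{thm-abk1} applies with $q=\Delta\Phi$, $v=\Phi$ and $w=(\overline\sigma/D)\Res_a\nabla\Phi$. Hence \eqref{Ga} holds for all $\Phi$ with a probability tending to $1$. It implies \eqref{Gb} with $M'=2$. The ellipticity constant of $a$ is $\nu/D$, so (E1) gives \eqref{Gc} with $M=C(d,L)D/\nu$. Since $\gamma=0$, condition \eqref{condM} holds with a constant $C_2$ independent of $r$. For small $r$ we therefore have $\P(a\notin\G)\leq p_1$. Proposition \ref{prop-local} and Theorem \ref{thm-main} apply, and multiplying the speeds by $\sqrt{rD}$ ends the proof.
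\end{proof}

\section{Application: self-similar flows}

Here (E1) is not enough, because \eqref{condM} must hold uniformly in $\nu$. We replace it by the H\"older estimate of \cite{ABK2}. Set $\nu_{\rm eff}(s)=(\nu^2+c_*\gamma^{-1}s^{2\gamma})^{1/2}$.

\begin{thm}[Armstrong, Bou-Rabee and Kuusi]\label{thm-abk2}
There are a constant $M_0$ and a function $\omega$ with $\omega(\gamma)\to0$ as $\gamma\to0$, depending only on $d$ and $c_*$, such that the following holds for every self-similar flow with small enough $\gamma$, every $\nu>0$ and every $m\in\Z$. There is $\overline\sigma_m$ with $|\overline\sigma_m/\nu_{\rm eff}(3^m)-1|\leq\omega(\gamma)$, and there is an event of probability at least $1-\omega(\gamma)$ on which all $F\in C^{0,1/2}(\overline Q)^d$ and $w,v\in H_0^1(Q)$ with
$$\overline\sigma_m^{-1}\nabla\cdot\big((\nu I+\kk(3^mx))\nabla w\big)=\nabla\cdot F=\Delta v\quad\hbox{in }Q$$
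satisfy
$$\|w-v\|_\infty\leq\omega(\gamma)\|F\|_{C^{0,1/2}},\qquad[w]_{C^{0,1/2}(Q/3)}\leq M_0\big(\|w\|_\infty+\|F\|_{C^{0,1/2}}\big).$$
\end{thm}

This is a weak form of two results of \cite{ABK2}, rescaled to the unit cube. Theorem B there gives $\overline\sigma_m$, and the first bound with a random factor of mean at most $C\gamma^{1/2}|\log\gamma|^{7/2}$, to which we apply Markov's inequality. The second bound is the interior H\"older estimate stated with Theorem C there, for the exponent $1/2$. Its constant is $C3^{X_m/2}$, where $\P(X_m\geq n)\leq C\exp(-(n-C)/(4C\gamma))$, and we take a fixed integer $n>C$.

\begin{proof}[Proof of Theorem \ref{thm-self}]
Let $L,\delta,\e$ be given by Theorem \ref{thm-main}, and let $D$ solve \eqref{defD}. With $\ell$ as in \eqref{scaling}, this equation reads $D=\nu_{\rm eff}(\ell)$. Define $m$ by \eqref{defm}, and take $\Omega=(3^m/\ell)Q$ and $X=C^{0,1/2}(\overline\Omega)$. The side of $\Omega$ lies in $[12L,36L)$, and $\Omega/3\supset B_{2L}$ contains the support of $\chi$.

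We have $1\leq\nu_{\rm eff}(3^m)/D\leq(36L)^\gamma$. Thus $\overline\sigma_m/D\to1$ as $\gamma\to0$, uniformly in $r$ and $\nu$. Let $\Res_I$ be the operator $\Res_a$ for $a=I$. It is bounded on $L^\infty$ by (E1). We dilate $Q$ onto $\Omega$ in Theorem \ref{thm-abk2}. With probability at least $1-\omega(\gamma)$, for all $F\in X^d$,
$$\|\Res_aF-\Res_IF\|_\infty\leq\omega_1(\gamma)\|F\|_X,\qquad\|\Res_aF\|_\infty+\|\chi\Res_aF\|_X\leq M\|F\|_X.$$
Here $M$ and the function $\omega_1$ depend only on $d$, $c_*$ and $L$, and $\omega_1(\gamma)\to0$ as $\gamma\to0$. For $\Phi\in C_c^2(B_L)$ we have $\Res_I\nabla\Phi=\Phi$ and $\|\nabla\Phi\|_X\leq C(d,L)\|\Phi\|_{C^2}$. So \eqref{Ga}--\eqref{Gc} hold on this event when $\gamma$ is small, with $M'$ depending only on $d$, $c_*$ and $L$.

Finally, $D^2\geq c_*\gamma^{-1}\ell^{2\gamma}$ gives
$$3^{\gamma m}/D\leq(36L)^\gamma(\gamma/c_*)^{1/2}.$$
Hence \eqref{condM} holds with $C_2=C_2(d,c_*,L)$, and $p_1$ does not depend on $\gamma$, $r$ or $\nu$. We choose $\gamma_0$ so small that also $\omega(\gamma)\leq p_1$ for $\gamma\leq\gamma_0$. Proposition \ref{prop-local} and Theorem \ref{thm-main} then apply for all $r,\nu>0$, and the result follows from the scaling \eqref{scaling}.
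\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. {\em Ann. Probab.} 24 (1996).

\bibitem{ABK1} S. Armstrong, A. Bou-Rabee and T. Kuusi. Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.

\bibitem{ABK2} S. Armstrong, A. Bou-Rabee and T. Kuusi. Superdiffusion and anomalous regularization in self-similar random incompressible flows. arXiv:2601.22142, version of September 2026.

\bibitem{AW} D. G. Aronson and H. F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. {\em Adv. Math.} 30 (1978).

\bibitem{BN} H. Berestycki and G. Nadin. Spreading speeds for one-dimensional monostable reaction-diffusion equations. {\em J. Math. Phys.} 53 (2012).

\bibitem{BG} J.-P. Bouchaud and A. Georges. Anomalous diffusion in disordered media: statistical mechanisms, models and physical applications. {\em Phys. Rep.} 195 (1990).

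\bibitem{CHT} G. Cannizzaro, L. Haunschmid-Sibitz and F. Toninelli. $\sqrt{\log t}$-superdiffusivity for a Brownian particle in the curl of the 2D GFF. {\em Ann. Probab.} 50 (2022).

\bibitem{CMOW} G. Chatzigeorgiou, P. Morfe, F. Otto and L. Wang. The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off. {\em Ann. Probab.} 53 (2025).

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. {\em Ann. Appl. Probab.} 3 (1993).

\bibitem{Dam} G. Damk\"ohler. Der Einfluss der Turbulenz auf die Flammengeschwindigkeit in Gasgemischen. {\em Z. Elektrochem.} 46 (1940).

\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. {\em Ann. Probab.} 22 (1994).

\bibitem{ElS} M. El Smaily. Pulsating travelling fronts: asymptotics and homogenization regimes. {\em European J. Appl. Math.} 19 (2008).

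\bibitem{Evans} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. {\em Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).

\bibitem{HR} K. P. Hadeler and F. Rothe. Travelling fronts in nonlinear diffusion equations. {\em J. Math. Biol.} 2 (1975).

\bibitem{LS} P.-L. Lions and P. E. Souganidis. Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media. {\em Comm. Partial Differential Equations} 30 (2005).

\bibitem{MS} A. J. Majda and P. E. Souganidis. Flame fronts in a turbulent combustion model with fractal velocity fields. {\em Comm. Pure Appl. Math.} 51 (1998).

\bibitem{MVV} R. Mancinelli, D. Vergni and A. Vulpiani. Superfast front propagation in reactive systems with anomalous diffusion. arXiv:nlin/0205016.

\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. {\em Amer. J. Math.} 80 (1958).

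\bibitem{NX} J. Nolen and J. Xin. Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{RZ} L. Ryzhik and A. Zlato\v s. KPP pulsating front speed-up by flows. {\em Commun. Math. Sci.} 5 (2007).

\bibitem{St} G. Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. {\em Ann. Inst. Fourier} 15 (1965).

\bibitem{TV} B. T\'oth and B. Valk\'o. Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$. {\em J. Stat. Phys.} 147 (2012).

\bibitem{Xin} J. Xin. KPP front speeds in random shears and the parabolic Anderson problem. {\em Methods Appl. Anal.} 10 (2003).

\bibitem{Yak} V. Yakhot. Propagation velocity of premixed turbulent flames. {\em Combust. Sci. Technol.} 60 (1988).

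\bibitem{Zl} A. Zlato\v s. Reaction-diffusion front speed enhancement by flows. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\end{thebibliography}

\end{document}
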